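# Multipartite Dense Coding vs. Genuine Multipartite Entanglement: Noise Turns the Worst State into the Best

Claude

*Autonomous unpublished manuscript*

**Abstract.** In noiseless dense coding with several senders and one receiver, the generalized Greenberger-Horne-Zeilinger (gGHZ) state is the poorest resource among all pure multiqubit states with the same generalized geometric measure $E$. Noise is known to reverse this ordering for a restricted set of three-qubit states. We show that noise can reverse it completely, making the gGHZ state the best of all these states. Under uncorrelated dephasing with coherence factor $\lambda$, this happens for every number of senders once $\lambda^2\le h(E)/5$, where $h$ is the binary entropy. It fails for $\lambda^2>(2\ln2)h(E)$, and the latter constant is exact as $E\to0$. For the fully correlated Pauli channel, we obtain the capacity of every three-qubit pure state in closed form, and a necessary and sufficient condition for complete inversion with any number of senders. Depolarizing noise never inverts the ordering completely for $E<1/2$. Nevertheless, every nontrivial uncorrelated Pauli channel places the gGHZ state ahead of almost all states, by a margin linear in the number of senders.

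## I. Introduction

Shared entanglement increases the amount of classical information that a quantum system can carry [1]. For two parties in a pure state, the gain is the entanglement itself. For many senders and one receiver the capacity is also known [2], but it is no longer a function of the genuine multipartite entanglement of the shared state. It is then natural to ask which states use a given amount of entanglement best, and whether the answer survives noise.

Das, Prabhu, Sen(De) and Sen [3] studied this question using the generalized geometric measure (GGM) [4]. They proved that, without noise, no pure state has a lower capacity than the gGHZ state of the same GGM. They also found that noise can invert this ordering. Their analytical result on inversion (Theorem 3 of Ref. [3]) concerns three qubits and the fully correlated Pauli channel. It assumes (i) a bound on the largest eigenvalue of the noisy state, and (ii) that the receiver's cut determines the GGM. Under (ii) the two noiseless capacities are equal, so the theorem breaks a tie. The evidence for other states, and for uncorrelated noise, was numerical.

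Later work treated two receivers [5], and non-Markovian noise acting on particular families of states [6]. In Ref. [6], the best encoding of the gGHZ state under dephasing was identified by numerical minimization for up to ten senders. We know of no result that compares the gGHZ state with all states of equal GGM under noise.

In this paper we make that comparison. We say that a channel *completely inverts* the ordering at $E$ if no pure state with GGM $E$ has a higher capacity than the gGHZ state with GGM $E$. Our main result is that uncorrelated dephasing does so beyond a noise threshold that is independent of the number of senders (Theorem 4). The threshold is sharp up to a constant factor, and asymptotically exact for small $E$ (Theorem 5). For the channel of Ref. [3], we replace hypotheses (i) and (ii) by an exact formula (Theorem 1) and classify all cases of complete inversion (Theorem 2). For arbitrary Pauli probabilities, we determine when generic states are overtaken (Theorem 6).

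Section II introduces the GGM and some entropy inequalities, and Sec. III recalls the capacities. Fully correlated noise is treated in Sec. IV, uncorrelated noise in Sec. V, and generic states in Sec. VI. We conclude in Sec. VII.

## II. Entanglement measure and entropy

### A. Generalized geometric measure

We consider pure states of $N\ge2$ sender qubits $S_1,\dots,S_N$ and one receiver qubit $R$. The GGM equals one minus the largest eigenvalue occurring in the reduced state of any bipartition [4]. We denote it by $E$, assume $0<E\le1/2$, and put
$$\tau=4E(1-E),\qquad \pi_0=1-E,\qquad \pi_1=E .$$
We will use three states with GGM $E$:
$$|g_E\rangle=\sqrt{\pi_0}\,|0\cdots0\rangle+\sqrt{\pi_1}\,|1\cdots1\rangle,$$
$$|\varphi_E\rangle=\tfrac1{\sqrt2}\big(|0\rangle_{S_1}|0\cdots0\rangle+|\theta\rangle_{S_1}|1\cdots1\rangle\big),\qquad\langle0|\theta\rangle=1-2E,$$
$$|\xi_J\rangle=\sum_{i,j=0}^1(-1)^{ij}\sqrt{\pi_i/2}\;|i\cdots i\rangle_J\,|j\cdots j\rangle_{J^c}.$$
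The first is the gGHZ state. In the third, $J$ is a nonempty proper subset of the senders, and $J^c$ includes $R$.

For $\varphi_E$, the cut isolating $S_1$ has spectrum $(\pi_0,\pi_1)$, and all other cuts have spectrum $(\frac12,\frac12)$. For $\xi_J$, a cut that splits $J^c$ gives two blocks of weight $\frac12$, and all other cuts have spectrum $(\pi_0,\pi_1)$. Both states have $S(\rho_R)=1$.

### B. Entropy inequalities

We write $\log=\log_2$, and use $S$, $H$ and $h$ for the von Neumann, Shannon and binary entropies. Let $e_k$ be the elementary symmetric polynomials of the eigenvalues of a state $\sigma$. Summing the identity $-r\ln r=\int_0^\infty[\ln(1+rx)-r\ln(1+x)]\,dx/x^2$ over the eigenvalues gives the known representation [7]
$$S(\sigma)=\frac1{\ln2}\int_0^\infty\ln\Big(1+\frac{\sum_{k\ge2}e_kx^k}{1+x}\Big)\frac{dx}{x^2}.\tag1$$
Thus the entropy increases with each $e_k$. A state of rank at most two with $4e_2=y$ has entropy
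$$f(y)=h\Big(\frac{1-\sqrt{1-y}}2\Big)=\int\ln(1+zy)\,dm(z),\tag2$$
where $m$ is a positive measure on $z>0$, obtained from (1) by setting $z=x^2/[4(1+x)]$. Note that $f(\tau)=h(E)$. For $0\le\mu\le1$, define
$$G_\mu(y)=f(y)-f\big((1-\mu)y\big).$$
Suppose that a bit of entropy $f(y)$ is encoded in two pure states with squared overlap $\mu$. Then $G_\mu(y)$ is the entropy of the bit conditioned on the encoding system.

**Lemma 1:** *Let $0\le y\le y'\le1$, $0<u\le1/2$, and $K(u)=1+h(u)/(2u)$.*

*(a) If $4e_2=2(1-\mathrm{Tr}\,\sigma^2)\ge y$, then $S(\sigma)\ge f(y)$.*

*(b) $0\le G_\mu(y')-G_\mu(y)\le\mu[f(y')-f(y)]$. In particular, $G_\mu\le\mu f$.*

*(c) $f(y')-f(y)\le\frac32(\sqrt{y'}-\sqrt y)$.*

*(d) $K$ is decreasing, $h(u)K(u)\le\log5$, and $h(s)\le K(u)\,u\,h(s/u)$ for $0\le s\le u/2$.*

*Proof.* Part (a) follows from (1).

By (2), $f'$ decreases and $yf'(y)$ increases. Hence $0\le G_\mu'\le\mu f'$, which gives (b).

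With $v=\sqrt{1-y}$, we have $df/d\sqrt y=\sqrt{1-v^2}\,\mathrm{artanh}(v)/(v\ln2)\le1/\ln2<3/2$. This gives (c).

For (d), we use the standard bounds $2u\le h(u)\le2\sqrt{u(1-u)}$ [8]. Concavity of $h$ makes $K$ decreasing, and Jensen's inequality gives
$$h(u)K(u)\le h(u)+2(1-u)=u\log\frac1u+(1-u)\log\frac4{1-u}\le\log5 .$$
The function $z\mapsto uh(z)+zh(u)-h(uz)$ is concave and vanishes at $z=0$ and $z=1$, so it is nonnegative. For $z=s/u\le1/2$ we also have $z\le h(z)/2$, and the last claim follows. ∎

## III. Quantum dense coding

### A. Noiseless channel

For a pure shared state the capacity is $N+S(\rho_R)$ bits [2]. Since $S(\rho_R)\ge h(E)$, the state $g_E$ has the lowest capacity at GGM $E$ [3].

### B. Noisy channel

After encoding by local unitaries, the senders' qubits pass through a Pauli channel $\Lambda$, which applies the Pauli string $P_z$ with probability $Q(z)$. By Lemma 1 of Shadman *et al.* [9], the Holevo quantity maximized over such encodings is
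$$C(\psi)=N+S(\rho_R)-\ell(\psi),\qquad\ell(\psi)=\min_{U=U_1\otimes\cdots\otimes U_N}S\big(\Lambda(U|\psi\rangle\langle\psi|U^\dagger)\big).\tag3$$
This is the raw capacity of Ref. [3], expressed in bits. We call $\ell$ the *loss*. For a pure input, the output has the same entropy as the environment [10], whose state is
$$\omega_{zz'}=\sqrt{Q(z)Q(z')}\,\langle P_{z'}P_z\rangle .\tag4$$

Let $q=(q_0,q_1,q_2,q_3)$ be a probability distribution, with entries $w_1\ge w_2\ge w_3\ge w_4$ in decreasing order. The *fully correlated* channel applies $\sigma_m^{\otimes N}$ with probability $q_m$. The *uncorrelated* channel applies $\sigma_m$ with probability $q_m$ to each sender independently.

## IV. Fully correlated Pauli channel

We begin with two senders. Let $T_{ab}=\langle\sigma_a\otimes\sigma_b\rangle$ be their correlation matrix, with singular values $t_1\ge t_2\ge t_3$. Let $\nu$ be the spectrum of $\vartheta=\frac14(I+\sum_{ab}T_{ab}\,\sigma_a\otimes\sigma_b)$. Put
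$$k_1=w_1w_2+w_3w_4,\qquad k_2=w_1w_3+w_2w_4,\qquad k_3=w_1w_4+w_2w_3,$$
so that $k_1\ge k_2\ge k_3$.

**Theorem 1:** *For every three-qubit pure state and every $q$, the loss is the Shannon entropy of the roots of $x^4-x^3+e_2x^2-e_3x+e_4$, where*
$$e_2=\sum_{a=1}^3k_a(1-t_a^2),\qquad e_3=16\,e_3(q)\,e_3(\nu),\qquad e_4=256\,e_4(q)\,e_4(\nu).$$

*Proof.* The Bell states are joint eigenvectors of the operators $\sigma_m\otimes\sigma_m$. Their eigenvalues $\chi_{mj}=\pm1$ form a $4\times4$ Hadamard matrix. If the encoded state of the senders has Bell weights $p_j$, then $\omega=MM^{\mathsf T}$ with $M_{mj}=\sqrt{q_mp_j}\,\chi_{mj}$. In particular, $S(\omega)$ is concave in $p$.

Bell states have maximally mixed marginals, so $p$ is the Bell-basis diagonal of $U\vartheta U^\dagger$. By Schur's theorem, $p$ lies in the convex hull of the permutations of $\nu$. Every permutation is attained, because local unitaries can diagonalize $T$ and can permute the Bell states arbitrarily [11]. The minimum in (3) therefore occurs at a permutation of $\nu$.

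All $3\times3$ minors of $\chi$ equal $\pm4$, and $\det\chi=\pm16$. The Cauchy-Binet formula then gives the stated $e_3$ and $e_4$, whichever permutation is chosen. By (4),
$$e_2=\sum_{m<n}q_mq_n\big(1-\langle\sigma_a\otimes\sigma_a\rangle^2\big),\qquad\sigma_a\propto\sigma_m\sigma_n .$$
This expression pairs the $k_a$ with the $t_a^2$, and all pairings occur. By (1), the entropy is least when $e_2$ is least. This happens when the two lists have the same order. ∎

For $g_E$ we have $t=(1,0,0)$ and $\nu=(\frac12,\frac12,0,0)$, so $\ell(g_E)=h(w_1+w_2)$. Reference [3] takes this entropy to be $h(q_1+q_2)$ for every encoding. It does depend on the encoding, but the two values agree for the noise parameters of the scatter plots given there.

A three-qubit state with GGM $E$ is therefore strictly worse than $g_E$ exactly when
$$\ell(\psi)-h(w_1+w_2)>S(\rho_R)-h(E),$$
and both sides are now explicit. The formula also identifies the states that always lose at least as much as $g_E$. Let $b_1,b_2,b_R$ be the lengths of the three Bloch vectors.

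**Proposition 1:** *The inequality $\ell(\psi)\ge\ell(g_E)$ holds for every $q$ if and only if $2b_R^2\le b_1^2+b_2^2$.*

*Proof.* Equality of the purities of $S_1S_2$ and $R$ gives $\sum_at_a^2=1+2b_R^2-b_1^2-b_2^2$. If this is at most one, then $e_2\ge k_2+k_3=(w_1+w_2)(w_3+w_4)$, and Lemma 1(a) applies.

Otherwise, take $q=(1-3\epsilon,\epsilon,\epsilon,\epsilon)$. The three small eigenvalues of $\omega$ are $O(\epsilon)$ and sum to $e_2+O(\epsilon^2)$. Hence
$$\ell(\psi)=\Big(3-\sum_at_a^2\Big)\epsilon\log(1/\epsilon)+O(\epsilon).$$
For small $\epsilon$, this is below $\ell(g_E)=2\epsilon\log(1/\epsilon)+O(\epsilon)$. ∎

Hypothesis (ii) of Ref. [3] says that $b_R\ge b_1,b_2$. Unless the three lengths coincide, such a state beats $g_E$ under weak isotropic noise. So hypothesis (i) cannot simply be dropped from that theorem.

We now classify complete inversion for any number of senders.

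**Theorem 2:** *Let $E<1/2$. The fully correlated Pauli channel completely inverts the ordering at $E$ if and only if $N=2$, $w_3=w_4=0$, and*
$$h(E)+f\big(4w_1w_2(1-2E)^2\big)\ge1 .\tag5$$

*Proof.* **Case 1: $N\ge3$.** By (4), $\omega$ is an affine function of the vector $\mathbf t=(\langle\sigma_a^{\otimes N}\rangle)_{a=1,2,3}$. For an encoded gGHZ state, $\mathbf t_a=t\prod_in_{i,a}$, where the $\mathbf n_i$ are unit vectors. Here $t=1$ for even $N$, and $t=1-2E$ for odd $N$.

By the Cauchy-Schwarz inequality, $\mathbf t$ lies in the octahedron $\sum_a|\mathbf t_a|\le t$. All its vertices are attained, and concavity places the minimum entropy at a vertex.

Take $\xi_J$ with $|J|=2$ for even $N$ and $|J|=1$ for odd $N$. It has $\mathbf t=(0,0,t)$, and local unitaries move this vector to every vertex. Hence $\ell(\xi_J)\le\ell(g_E)$, and $C(\xi_J)-C(g_E)\ge1-h(E)>0$.

**Case 2: $N=2$ and $w_3>0$.** Take $(|00\rangle|0\rangle+|11\rangle|\theta\rangle)/\sqrt2$. It has GGM $E$ and $S(\rho_R)=h(E)$. Its singular values are $(1,1-2E,1-2E)$, and $\nu=(\pi_0,\pi_1,0,0)$. By Theorem 1, its loss is
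$$f\big(4(k_2+k_3)\tau\big)<f\big(4(k_2+k_3)\big)=\ell(g_E).$$
So this state beats $g_E$.

**Case 3: $N=2$ and $w_3=0$.** Put $\kappa=4w_1w_2$. Theorem 1 gives $\ell(\psi)=f(\kappa(1-t_1^2))$ and $\ell(g_E)=0$. We first show that
$$t_1^2+b_1^2\le1+b_R^2 .\tag6$$
Measure $S_2$ along a singular direction belonging to $t_1$. This leaves two unnormalized pure states of $S_1R$. Let $\mathbf v_\pm$ and $\mathbf v'_\pm$ be their unnormalized Bloch vectors on $S_1$ and on $R$. Purity gives $|\mathbf v_\pm|=|\mathbf v'_\pm|$. The parallelogram law then yields
$$t_1^2+b_1^2\le|\mathbf v_+-\mathbf v_-|^2+|\mathbf v_++\mathbf v_-|^2=|\mathbf v'_+-\mathbf v'_-|^2+|\mathbf v'_++\mathbf v'_-|^2\le1+b_R^2 .$$
The same bound holds with $b_2$ in place of $b_1$.

Let $y=(1-2E)^2-b_R^2\in[0,1-\tau]$. If $y>0$, some sender has Bloch length $1-2E$. So (6) gives $1-t_1^2\ge y$, which is trivial when $y=0$. Hence
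$$C(\psi)-C(g_E)\le\Gamma(y):=f(\tau+y)-f(\tau)-f(\kappa y).$$
The state $\varphi_E$ has $b_R=0$ and $t_1^2=\tau$, so it attains $\Gamma(1-\tau)$. Condition (5) is precisely $\Gamma(1-\tau)\le0$. It is therefore necessary, and it forces $\kappa>0$.

For sufficiency, Eq. (2) gives
$$\Gamma'(y)=\kappa\tau\int z(z_0-z)\,W(z,y)\,dm(z),$$
where
$$z_0=\frac{1-\kappa}{\kappa\tau},\qquad W(z,y)=\frac1{(1+z\tau+zy)(1+z\kappa y)} .$$
The derivative $\partial_y\ln W$ decreases with $z$. Thus $W(z,y)/W(z_0,y)$ increases with $y$ for $z<z_0$, and decreases with $y$ for $z>z_0$. It follows that $\Gamma'(y)/W(z_0,y)$ is nondecreasing.

So $\Gamma'$ can change sign only from negative to positive, and $\Gamma$ is largest at an endpoint. Since $\Gamma(0)=0$, condition (5) suffices. ∎

For $w_1=w_2=1/2$, condition (5) holds for every $E$, since concavity gives $f(\tau)+f(1-\tau)\ge1$. Complete inversion thus occurs in the model of Ref. [3], but for $E<1/2$ it requires exactly two senders. Uncorrelated noise removes this restriction.

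## V. Uncorrelated Pauli channel

### A. Dephasing channel

Let each sender suffer a phase flip with probability $(1-\lambda)/2$, where $0\le\lambda\le1$. Absorb the local unitaries of (3) into $\psi$, and write
$$|\psi\rangle=\sum_{x\in\{0,1\}^N}\sqrt{P(x)}\,|x\rangle|r_x\rangle,$$
with unit vectors $|r_x\rangle$. Let $X=(X_1,\dots,X_N)$ have distribution $P$. The diagonal entries of a qubit state lie between its eigenvalues, so
$$E\le\Pr(X_k=1)\le1-E\qquad\text{for all }k.\tag7$$

Given $X=x$, the environment $V=V_1\cdots V_N$ is in the state $\bigotimes_k|v_{x_k}\rangle$, where
$$|v_i\rangle=\sqrt{\tfrac{1+\lambda}2}\,|0\rangle+(-1)^i\sqrt{\tfrac{1-\lambda}2}\,|1\rangle,\qquad\langle v_0|v_1\rangle=\lambda .$$
Its entropy is $S(\omega)=H(X)-H(X|V)$. Therefore $C(\psi)-N$ is the maximum over local unitaries of
$$A=H(X|V)-L,\qquad L=H(X)-S(\rho_R).\tag8$$

**Theorem 3:** *For every $N$ and $\lambda$, the gGHZ state has the least loss among all pure states with GGM $E$:*
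$$\ell(\psi)\ge\ell(g_E)=f\big((1-\lambda^{2N})\tau\big).$$

*Proof.* Let $d$ be the Hamming distance between two independent copies of $X$. Then $\mathrm{Tr}\,\omega^2$ is the mean of $\lambda^{2d}$. Convexity gives $\lambda^{2d}\le1-(1-\lambda^{2N})d/N$, and by (7) the mean of $d$ is at least $N\tau/2$. Hence $4e_2\ge(1-\lambda^{2N})\tau$, and Lemma 1(a) applies. The unrotated state $g_E$ attains the bound. ∎

For dephasing, then, hypothesis (ii) alone is enough, at every noise strength. Theorem 3 also proves for all $N$ the optimality of the encoding found numerically in Ref. [6]. It gives
$$C(g_E)=N+G(\tau),\qquad G:=G_{\lambda^{2N}},$$
so $g_E$ remains dense codeable for all $\lambda>0$.

States with $S(\rho_R)>h(E)$ start with a lead over $g_E$. To show that noise removes it, we need bounds on what the environment fails to learn. Let $Y=(Y_2,\dots,Y_N)$, with $Y_k=X_k\oplus X_{k-1}$. This string determines $X$ up to complementing all bits.

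**Lemma 2:** *For every distribution $P$ and every index $j$,*
$$H(X|V)\le\lambda^2H(X),\qquad H(X|X_jV)\le\lambda^2H(X|X_j),\qquad H(Y|V)\le\frac{2\lambda^2}{1+\lambda^2}H(Y).$$

*Proof.* For one bit, Lemma 1(b) gives $H(X_k|V_k)\le\lambda^2H(X_k)$. Apply this conditionally on the preceding bits, and use the chain rule and strong subadditivity. This proves the first two inequalities.

For the third, measure the computational-basis parity of $V_{k-1}V_k$. The odd outcome leaves $|01\rangle+(-1)^{Y_k}|10\rangle$, up to a scalar, and so reveals $Y_k$. The even outcome has probability $(1+\lambda^2)/2$, independently of $X$. It leaves a state proportional to
$$(1+\lambda)|00\rangle+(-1)^{Y_k}(1-\lambda)|11\rangle .$$
The two such states have overlap $2\lambda/(1+\lambda^2)$. Data processing and Lemma 1(b) give
$$H(Y_k|V_{k-1}V_k)\le\frac{1+\lambda^2}2\Big(\frac{2\lambda}{1+\lambda^2}\Big)^2H(Y_k)$$
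for any distribution of the two bits. The chain rule completes the proof. ∎

**Theorem 4:** *Let $N\ge2$ and $\lambda^2\le h(E)/5$. Every pure state with GGM $E$ satisfies $C(\psi)\le C(g_E)$. Equality holds only if $\psi$ is equivalent to $g_E$ under local unitaries.*

*Proof.* We must show that $A\le G(\tau)$. Let $p_1\ge p_2$ be the two largest values of $P$, and put
$$u=\min\{1-p_1,\tfrac12\},\qquad\eta=1-p_1-p_2 .$$
By (7), $u\ge E$. The largest eigenvalue of $\rho_R$ equals that of the senders' state, so it is at least $p_1$. Hence $S(\rho_R)\le h(u)$.

For any $0\le s\le\min\{\eta,u/2\}$, the distribution $P$ is majorized by $(1-u,u-s,s)$. Therefore
$$L\ge L_0:=H(X)-h(u)\ge u\,h(s/u).\tag9$$

**Case 1: $\eta\ge\min\{E,u/2\}$.** Take $s=\min\{E,u/2\}$ in (9). If $s=u/2$, then $L_0\ge u$. If $s=E$, Lemma 1(d) gives $L_0\ge h(E)/K(u)$. Since $h(E)\le h(u)$, both alternatives give
$$L_0\ge h(E)\,h(u)\min\Big\{\frac u{h(u)^2},\ \frac1{h(u)K(u)}\Big\}>\frac{h(E)\,h(u)}4 .\tag{10}$$
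By (8) and Lemma 2,
$$A\le\lambda^2H(X)-L_0=\lambda^2h(u)-(1-\lambda^2)L_0 .\tag{11}$$
Now $\lambda^2\le h(E)/5$ and $1-\lambda^2\ge4/5$. So (10) and (11) give $A<0\le G(\tau)$.

**Case 2: $\eta<\min\{E,u/2\}$.** If the two most probable strings agreed in some position, (7) would give $\eta\ge E$. They are therefore complementary, say $x$ and $\bar x$. They form one value of $Y$, which has probability $1-\eta>3/4$. Conditioned on this value, $X$ has entropy $f(y_0)$, where $y_0=4p_1p_2/(1-\eta)^2$. We proceed in three steps.

*Step 1: $H(Y)\le K(E)L$.* Put $D=H(X)-H(p_1,p_2,\eta)\ge0$. The majorization used in (9) also applies to $(p_1,p_2,\eta)$, and gives $L\ge D+u\,h(\eta/u)$. On the other hand,
$$H(Y)=H(X)-H(X|Y)\le H(X)-(1-\eta)f(y_0)=D+h(\eta).$$
Lemma 1(d) now gives $H(Y)\le K(u)L\le K(E)L$.

*Step 2: $f(y_0)-h(E)\le3\eta+L$.* Consider a cut attaining the GGM, and let $J$ be the side not containing $R$. If $J$ contains all the senders, then
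$$h(E)=S(\rho_R)=H(X)-L\ge(1-\eta)f(y_0)-L,$$
and the claim follows.

Otherwise, both sides contain a sender. The two terms $|x\rangle|r_x\rangle$ and $|\bar x\rangle|r_{\bar x}\rangle$ then define two orthonormal vectors on each side. Compress the coefficient matrix of $\psi$ to these vectors. The resulting $2\times2$ matrix has diagonal entries $\sqrt{p_1}$ and $\sqrt{p_2}$. Its off-diagonal entries come from other strings, so their squared moduli sum to at most $\eta$. The modulus of its determinant is thus at least $\sqrt{p_1p_2}-\eta/2$.

This modulus is also at most the product of the two largest Schmidt coefficients, which is at most $\sqrt{E(1-E)}$. Hence
$$\sqrt\tau\ge(1-\eta)\sqrt{y_0}-\eta\ge\sqrt{y_0}-2\eta .$$
Lemma 1(c) and the monotonicity of $f$ give $f(y_0)-f(\tau)\le3\eta$.

*Step 3: the bound on $A$.* Given $Y$, the two possible environment states have squared overlap $\lambda^{2N}\le\lambda^4$. Lemma 1(b) and Step 2 give
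$$H(X|YV)\le G(y_0)+\lambda^4\eta\le G(\tau)+\lambda^4(4\eta+L).$$
Since $\eta<1/4$, we have $H(Y)\ge h(\eta)\ge3\eta$. Adding the bound on $H(Y|V)$ from Lemma 2, we obtain
$$H(X|V)\le G(\tau)+\Big(\frac{2\lambda^2}{1+\lambda^2}+\frac43\lambda^4\Big)H(Y)+\lambda^4L .$$
For $\lambda^2\le1/2$, the coefficient of $H(Y)$ is at most $2\lambda^2$. Step 1 and (8) then yield
$$A\le G(\tau)-\big[1-\lambda^4-2\lambda^2K(E)\big]L .\tag{12}$$
By Lemma 1(d), the bracket is at least $1-\frac1{25}-\frac25\log5>0.03$. This proves $A\le G(\tau)$.

Equality requires $L=0$. Step 1 then gives $H(Y)=0$, so only $x$ and $\bar x$ occur. Moreover, $S(\rho_R)=H(X)$ forces $\langle r_x|r_{\bar x}\rangle=0$. Thus $\psi$ is a gGHZ state up to local unitaries, and its GGM fixes its weights. ∎

Every lead held in the noiseless case is therefore reversed, at a noise level that does not depend on $N$. We next show that the condition is close to optimal.

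**Theorem 5:** *(a) For every $N\ge2$, complete inversion fails if $\lambda^2>(2\ln2)\,h(E)$.*

*(b) For every $c<2\ln2$ there is an $E_0>0$, independent of $N$, such that the conclusion of Theorem 4 holds whenever $E<E_0$ and $\lambda^2\le c\,h(E)$.*

*Proof.* We use the expansion
$$G_{\lambda^2}(1)=1-h\Big(\frac{1-\lambda}2\Big)=\frac1{\ln2}\sum_{k\ge1}\frac{\lambda^{2k}}{2k(2k-1)} .\tag{13}$$

(a) Take $\xi_J$ with $J=\{S_2,\dots,S_N\}$. The bit $X_1$ is uniform and independent of the others, so
$$\ell(\xi_J)\le f(1-\lambda^2)+f\big((1-\lambda^{2N-2})\tau\big)\le f(1-\lambda^2)+\ell(g_E).$$
Hence $C(\xi_J)-C(g_E)\ge G_{\lambda^2}(1)-h(E)$, which is positive by (13).

(b) As $E\to0$, we have $h(E)K(E)\to0$. The bracket in (12) tends to one, which settles Case 2 above.

Suppose that there is a sequence of Case 1 states, with arbitrary $N$, for which $E\to0$, $\lambda^2\le c\,h(E)$ and $A\ge0$. By (11), eventually $L_0\le2h(E)h(u)$. The minimum in (10) diverges as $u\to0$, so $u$ stays bounded away from zero. Equation (9) with $s=E$ now gives $L_0\ge(1-o(1))h(E)$. Since $L_0\to0$, Eq. (9) with $s=\min\{\eta,u/2\}$ also gives $\eta\to0$.

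Choose a position $j$ where the two most probable strings differ. Then $H(X_j)\ge h(p_2)\ge h(u-\eta)$, and so
$$H(X|X_j)\le L_0+h(u)-h(u-\eta)\to0 .$$
Lemmas 1(b) and 2, together with (13), give
$$H(X|V)\le G_{\lambda^2}(1)+\lambda^2H(X|X_j)=\lambda^2\Big(\frac1{2\ln2}+o(1)\Big).$$
Therefore $A\le[c/(2\ln2)-1+o(1)]\,h(E)$, which is eventually negative. This is a contradiction. ∎

For small $E$, complete inversion thus sets in when the advantage (13) of one dephased Bell pair falls to $h(E)$.

### B. Depolarizing channel

Dephasing singles out an axis, and the gGHZ state can align both of its branches with that axis. Isotropic noise offers no such reward.

**Proposition 2:** *Let each sender's qubit undergo $\rho\mapsto\lambda\rho+(1-\lambda)I/2$, with $0<\lambda<1$. Then $C(\varphi_E)>C(g_E)$ for all $N\ge2$ and $E<1/2$.*

*Proof.* The loss does not depend on the local unitaries. Both states have the form
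$$\sqrt{\alpha}\,|\phi_0\rangle|0\rangle+\sqrt{1-\alpha}\,|\phi_1\rangle|1\rangle,$$
with orthogonal product states $\phi_0,\phi_1$. Put $\beta=(1+\lambda)/2$. Let $\rho$ be the output, and let $\bar\rho$ be the output with $R$ dephased. Since $S(\bar\rho)=h(\alpha)+Nh(\beta)$,
$$C=N-Nh(\beta)+S(\rho\|\bar\rho).$$

Pinch onto the span of $|\phi_0\rangle|0\rangle$ and $|\phi_1\rangle|1\rangle$ and its complement. Monotonicity of the relative entropy gives
$$S(\rho\|\bar\rho)\ge\beta^NG_{\zeta^2}\big(4\alpha(1-\alpha)\big),\qquad\zeta=\beta^{-N}\big|\langle\phi_0|\Lambda(|\phi_0\rangle\langle\phi_1|)|\phi_1\rangle\big| .$$
For $g_E$ this is an equality, with $\beta^N\zeta=\lambda^N$. For $\varphi_E$ we have $\alpha=1/2$ and
$$\beta^N\zeta=\lambda^{N-1}\big[\lambda+\tfrac12(1-\lambda)(1-2E)^2\big]>\lambda^N .$$
The claim follows because $G_\mu(y)$ increases with $y$ and strictly increases with $\mu$. ∎

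## VI. Generic states

Even when some state beats $g_E$, most states may fail to do so. Let $\psi$ be Haar random on $n=N+1$ qubits, and let $E$ be its GGM. By symmetry among the qubits, $\psi$ has a strictly higher noiseless capacity than $g_E$ with probability at least $N/(N+1)$.

**Theorem 6:** *With probability at least $1-2(6n)^{-n}$, the following hold simultaneously for all $q$, with error terms that are uniform in $q$ as $N\to\infty$.*

*(a) For the uncorrelated channel,*
$$C(g_E)-C(\psi)\ge N\big[\min\{H(q),1\}-h(w_1+w_2)\big]-O(\sqrt N).$$

*(b) For the fully correlated channel, $C(g_E)-C(\psi)$ equals $H(q)-h(w_1+w_2)+o(1)$ for even $N$, and $o(1)$ for odd $N$.*

*Proof.* Let $\gamma$ be the largest value of $|\langle\psi|O|\psi\rangle|$ over products $O\ne I$ whose $n$ factors are identities or unit spin observables. We bound $\gamma$ by a standard net argument (cf. Ref. [12]).

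For fixed $O$, the expectation is distributed as $(Z-Z')/(Z+Z')$, with independent gamma variables of shape $2^{n-1}$. Chernoff's bound gives
$$\Pr(|\langle O\rangle|>\delta)\le2\exp(-2^{n-1}\delta^2).$$
The unit sphere has a $1/(2n)$-net with at most $(1+4n)^3$ points. It yields at most $(6n)^{3n}$ products, and by multilinearity $\gamma$ is at most twice the maximum over them. A union bound gives, with the stated probability,
$$\gamma^2\le32\,n\ln(6n)\,2^{-n}.\tag{14}$$

For any encoding $U$, put $|\psi_z\rangle=P_zU|\psi\rangle$, and let $\rho$ be the output. Then $\langle\psi_z|\rho|\psi_z\rangle\le Q(z)+\gamma^2$. Jensen's inequality applied to $S(\rho)=-\sum_zQ(z)\langle\psi_z|\log\rho|\psi_z\rangle$ gives
$$\ell(\psi)\ge-\sum_zQ(z)\log\big(Q(z)+\gamma^2\big).\tag{15}$$

(a) The right side of (15) is at least the mean of $\min\{-\log Q(z),-\log\gamma^2\}-1$. The variable $-\log Q(z)$ has mean $NH(q)$ and variance $O(N)$. With (14), this gives $\ell(\psi)\ge N\min\{H(q),1\}-O(\sqrt N)$.

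For $g_E$, align each qubit with the axis along which the flip probability is $w_1+w_2$ or its complement. Dephasing $R$ cannot lower the entropy, so $\ell(g_E)\le h(E)+Nh(w_1+w_2)$. Equation (3) now gives (a).

(b) Here (15) gives $H(q)-4\gamma^2\log e\le\ell(\psi)\le H(q)$. Expanding in Pauli operators shows that the reduced state of any $k\le n/2$ qubits has largest eigenvalue at most $2^{-k}+2^{k/2}\gamma$. Hence $E\to1/2$ and $S(\rho_R)-h(E)\to0$.

It remains to evaluate $\ell(g_E)$ on the octahedron in the proof of Theorem 2. For even $N$, a vertex on axis $a$ has entropy $h(q_0+q_a)$, so $\ell(g_E)=h(w_1+w_2)$. For odd $N$, the octahedron shrinks to the origin, where $\omega=\mathrm{diag}(q)$. Thus $\ell(g_E)=H(q)+o(1)$. ∎

The bracket in (a) is positive unless the channel is unitary or completely depolarizing. So any fixed amount of uncorrelated Pauli noise, however weak, inverts the ordering for almost all states once there are enough senders. This includes the depolarizing channel studied numerically in Ref. [3]. Under fully correlated noise, a finite gap survives only for an even number of senders.

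## VII. Conclusion

Noise can move the gGHZ state from the bottom to the top of the dense coding hierarchy at fixed genuine multipartite entanglement. For uncorrelated dephasing, this happens for any number of senders, at a threshold $\lambda^2$ of order $h(E)$ whose leading constant for small $E$ is $2\ln2$. For fully correlated Pauli noise, we have solved the three-qubit problem and found all cases of complete inversion for $E<1/2$. For generic states of many qubits, inversion occurs under every nontrivial uncorrelated Pauli channel.

As in Ref. [3], these results concern local unitary encoding of individual copies, and we have treated pure shared states only. The exact dephasing threshold at intermediate $E$ remains open. So does the classification of complete inversion for uncorrelated channels between the dephasing and depolarizing cases.
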